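\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lconjecture}{Lang's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\h}{\hat{h}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A direct proof of uniform primality for magnified points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11A41, 11J89}
\keywords{Canonical height, elliptic divisibility sequence, interpolation determinant, isogeny, prime}

\begin{abstract}
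Everest, Ingram, Mah\'e and Stevens bounded the number of prime power terms in the elliptic divisibility sequence of a point in the image of an isogeny. Their bound depends only on a lower bound for the Lang ratio, so it is uniform under Lang's conjecture. A direct proof is given here, over both $\QQ$ and $\QQ(t)$, from textbook facts about elliptic curves. Roth's theorem, linear forms in elliptic logarithms, primitive divisor theorems and Mazur's isogeny theorem are not quoted. A short divisibility argument and one determinant take their place.
\end{abstract}

\maketitle

\section{Introduction}

The Mersenne sequence is expected to contain infinitely many primes. The sequence $(4^n-1)/3$ does not, because $2^n-1$ divides $4^n-1$. On an elliptic curve, an isogeny produces a factor in the same way.

Let $K$ be $\QQ$ or $\QQ(t)$, with ring of integers $\Ocal_K=\ZZ$ or $\QQ[t]$. Let $E/K$ be an elliptic curve given by a minimal Weierstrass equation over $\Ocal_K$. The abscissa of a non-zero point $Q\in E(K)$ has denominator $B_Q^2$, where $B_Q$ is taken positive or monic. The \emph{elliptic divisibility sequence} of a non-torsion point $P$ is $B_n=B_{nP}$. Every term is a multiple of $B_1$, and the question is how often $B_n/B_1$ is a prime power.

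\subsection{Background}

Einsiedler, Everest and Ward \cite{eew} gave heuristic and numerical reasons to expect only finitely many prime terms. Everest, Miller and Stephens \cite{ems} proved finiteness for points in the image of an isogeny. For such points, Everest, Ingram, Mah\'e and Stevens \cite{eims} obtained a uniform bound under Lang's conjecture.

The proof in \cite{eims} has two branches. Multiplication maps are handled by a modified form of the primitive divisor theorem of Ingram and Silverman \cite{is}. For cyclic isogenies, the degree is bounded by Mazur's theorem \cite{mazur}, the heights of the curves are compared by a lemma of Masser and W\"ustholz \cite{mw}, and the count comes from Silverman's quantitative Siegel theorem \cite{siegel}, which rests on Roth's method. Mah\'e \cite{mahe} later gave an explicit version. He combines a gap principle with David's lower bound for linear forms in elliptic logarithms \cite{david}, as Ingram \cite{ingram} had done for integral multiples of a point (see also Stange \cite{stange}). Each of these proofs thus quotes a deep theorem of Diophantine approximation.

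\subsection{Main Results}

Write $\h$ for the canonical height and put $h(E)=\frac1{12}\max\{h(j_E),h(\Delta_E)\}$. The \emph{Lang ratio} of $P\in E(K)$ is
$$\rho(P,E)=\h(P)/\max\{1,h(E)\}.$$

\begin{lconjecture}
The Lang ratios of the non-torsion points on minimal curves over $\QQ$ have a positive lower bound.
\end{lconjecture}

\begin{definition}[\cite{ems}]
A non-torsion point $P\in E(K)$ is \emph{magnified} if $P=\sigma(P')$, where $\sigma:E'\to E$ is a $K$-isogeny of degree greater than $1$ and $P'\in E'(K)$. The curve $E'$ is always taken in minimal form.
\end{definition}

The result to be proved is \cite[Theorem 2.1]{eims}, with the dependence on $\delta$ made explicit. The restriction $\delta\le1$ loses nothing.

\begin{theorem}\label{main}
There is an absolute constant $C$ for which the following holds. Let $K$ be $\QQ$ or $\QQ(t)$, let $0<\delta\le1$, and let $P=\sigma(P')$ be a magnified point on a minimal curve $E/K$, with $\rho(P',E')\ge\delta$. Then $B_n/B_1$ is a prime power for at most three indices $n\ge C/\delta$, and hence for at most $C/\delta+3$ indices in all.
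\end{theorem}

The uniform statement \cite[Theorem 1.4]{eims} follows at once.

\begin{corollary}
Under Lang's conjecture, there is an absolute bound for the number of prime powers $B_n/B_1$ arising from a magnified point on a minimal curve over $\QQ$.
\end{corollary}

The proof is simpler in two respects. First, one divisibility argument treats every isogeny, with no bound on the degree and no use of primitive divisors (section~\ref{both}). Second, the Diophantine input is reduced to a statement weak enough to be proved from scratch. Over $\QQ(t)$ it comes from the formal group (section~\ref{ff}). Over $\QQ$ it is the inequality $|\theta-p/q|\ge e^{-q}$ for large $q$, where $\theta$ is an elliptic logarithm divided by the real period (section~\ref{rat}). This leaves so much room that every estimate can be crude.

Several ideas are borrowed. The reduction to quasi-integral points comes from \cite{ems,eims}, and the use of a gap principle from \cite{ingram,mahe}. The inequality for $\theta$ is a weak version of bounds of Fel'dman \cite{feldman} and David \cite{david}. Its proof below uses Schneider's auxiliary functions \cite{schneider}, Laurent's interpolation determinants \cite{laurent}, and a zero estimate by elimination in the manner of Brownawell and Masser \cite{bm}.

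\section{The Argument in Both Cases}\label{both}

\subsection{Notation}

All implied constants are absolute. On $\QQ(t)$, put $|\cdot|=e^{\deg(\cdot)}$. If $x_0,y_0$ are the coordinates of a minimal equation for $E$, the usual substitution with $x=36x_0+3b_2$ gives the short equation
\begin{equation}\label{short}
y^2=f(x)=x^3+ax+b,\qquad a=-27c_4,\quad b=-54c_6 .
\end{equation}
The symbol $B_Q$ always refers to the minimal equation, and $x,y$ to \eqref{short}. Put
$$\kappa(E)=\max\{1,\log|a|,\log|b|\},\qquad \lambda(Q)=\tfrac12\log\max\{1,|x(Q)|\}.$$
Since $c_4^3=j_E\Delta_E$ and $c_6^2=(j_E-1728)\Delta_E$,
\begin{equation}\label{kappa}
\kappa(E)\ll\max\{1,h(E)\}.
\end{equation}
Three standard facts will be used. In them, $Q$ is a non-torsion point.

\smallskip
\noindent\textbf{Heights} (\cite[VIII.9]{aec}, \cite{zimmer}). An isogeny multiplies $\h$ by its degree, and $\h(Q)=\frac12h(x(Q))+O(\kappa(E))$. The denominator of $x(Q)$ differs from $B_Q^2$ by a divisor of $36$, so
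\begin{equation}\label{height}
\h(Q)=\log|B_Q|+\lambda(Q)+O(\kappa(E)).
\end{equation}
Both main terms on the right are non-negative.

\smallskip
\noindent\textbf{The formal group} (\cite[IV.2.3, IV.3.2, IV.6.4, VII.2.2]{aec}). Let $v$ be the normalized valuation at a prime. If $v(B_Q)>0$, then $v(B_Q)$ is the valuation at $Q$ of the parameter $-x_0/y_0$. For each $k\ge1$, the condition $v(B_Q)\ge k$ defines a subgroup, whence $\gcd(B_m,B_n)=B_{\gcd(m,n)}$. Moreover
\begin{equation}\label{formal}
v(B_{kQ})=v(B_Q)+v(k)\qquad\text{if } v(B_Q)>v(2).
\end{equation}

\smallskip
\noindent\textbf{N\'eron models} (\cite[IV.5, IV.6.1, IV.9.1]{ataec}). At each prime, an isogeny extends to the N\'eron models. The identity component of the N\'eron model is the smooth locus of a minimal Weierstrass equation.

\subsection{Isogenies}

The next lemma is known (compare \cite[Lemmas 2.3 and 2.4]{eims}), but it is proved here in full.

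\begin{lemma}\label{isog}
Let $\sigma:E'\to E$ be a $K$-isogeny of degree $m$ between minimal curves. Then
\begin{itemize}
\item[(a)] $B_Q\mid B_{\sigma(Q)}$ for every non-torsion $Q\in E'(K)$;
\item[(b)] $\kappa(E)\ll\kappa(E')+\log m$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (a)]
Since $\sigma$ extends to the N\'eron models, it is given in the parameters $-x_0/y_0$ by a power series $\alpha T+\cdots$ whose coefficients are integral at every prime. Such a series cannot decrease a positive valuation.
\end{proof}

Here $\sigma$ pulls back the invariant differential of $E$ to $\alpha$ times that of $E'$. The factor $\alpha$ is the same for the short equations. If $\hat\alpha$ is the corresponding factor for the dual isogeny, then
\begin{equation}\label{alpha}
\alpha,\hat\alpha\in\Ocal_K,\qquad\alpha\hat\alpha=m.
\end{equation}
Part (b) is deduced from \eqref{alpha} in a few lines in sections \ref{ff} and~\ref{rat}.

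\subsection{Reduction to Quasi-Integral Points}

Call a non-torsion point $Q$ \emph{quasi-integral} if $\log|B_Q|\le\frac23\h(Q)$. Sections \ref{ff} and~\ref{rat} prove the following for the two fields.

\begin{proposition}\label{one}
There is an absolute constant $c$ such that, if $0<\delta\le1$ and $P$ is a point on a minimal curve $E/K$ with $\h(P)\ge\delta\kappa(E)$, then $nP$ is quasi-integral for at most one $n\ge c/\delta$.
\end{proposition}

Both proofs start from the same observation. Write $h=\h(P)$, and let $nP$ be quasi-integral with $n\ge c/\delta$. Then $\kappa(E)\le nh/c$. So if $c$ is large, \eqref{height} gives
\begin{equation}\label{start}
\lambda(nP)\ge0.3\,n^2h,\qquad\lambda(kP)\le0.26\,n^2h\quad(1\le k\le n/2).
\end{equation}

\begin{proof}[\sc Proof of Theorem \ref{main}]
An isogeny of degree $m$ multiplies $\h$ by $m$, and by Lemma~\ref{isog}(b) it multiplies $\kappa$ by at most $O(m)$. In view of \eqref{kappa}, we may divide $\delta$ by an absolute constant and assume that $\h\ge\delta\kappa$ holds for $P'$ and for all its images under isogenies to minimal curves.

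Let $G=\ker\sigma$, and let $\ell$ be a prime number dividing $\#G$. Then $\sigma$ factors over $K$ through $E'/\ell G$. Replace $E'$ by a minimal model of this quotient, and $P'$ by its image. Now $\ker\sigma$ is non-trivial and killed by $\ell$, so $[\ell]$ factors through $\sigma$. Writing $B_n'=B_{nP'}$, Lemma~\ref{isog}(a) gives
$$B_n'\mid B_n\mid B_{\ell n}'\qquad(n\ge1).$$
Put $m=\deg\sigma\ge\ell$, $h'=\h(P')$ and $h=\h(P)=mh'$. Since $h'\ge\delta$, we have $\log|\ell|\le m\le h/\delta$.

Suppose that $n\ne1,\ell$ and that $B_n/B_1$ is a power of a prime, with valuation $v$. At all other primes, $B_n$ and $B_1$ have equal valuations.

If $v(B_n')\le v(2)$, then $B_n'\mid2B_1\mid2B_\ell'$. Hence $B_n'\mid 2B'_{\gcd(n,\ell)}$. As $\gcd(n,\ell)\le n/2$, it follows from \eqref{height} that
$$\log|B_n'|\le\tfrac14n^2h'+O(h'/\delta).$$

If $v(B_n')>v(2)$, then $v(B_n)\le v(B_{\ell n}')=v(\ell B_n')$ by \eqref{formal}. Hence $B_n\mid\ell B_1B_n'$. As $h'\le h/2$, it follows from \eqref{height} that
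$$\log|B_n|\le\tfrac12n^2h+O(h/\delta).$$

So if $n\ge C/\delta$ with $C\ge c$ large, then $nP'$ or $nP$ is quasi-integral. Proposition~\ref{one} allows one index for each. Together with $n=\ell$, this makes at most three.
\end{proof}

\section{The Function Field Case}\label{ff}

Let $K=\QQ(t)$. Let $r=r(E)$ be the least integer with $\deg a\le4r$ and $\deg b\le6r$, so that $0\le r\le\kappa(E)\le\max\{1,6r\}$. In the coordinates $t^{-2r}x$, $t^{-3r}y$, equation \eqref{short} becomes minimal at the infinite place. The local facts of section~\ref{both} apply at that place too, and non-zero integers are units there.

\begin{proof}[\sc Proof of Lemma \ref{isog}(b) over $\QQ(t)$]
By \eqref{alpha}, $\alpha$ is a constant. For the equations minimal at infinity, $\alpha$ is replaced by $t^{r(E)-r(E')}\alpha$. The argument for \eqref{alpha} shows that this is a unit at infinity. Hence $r(E)=r(E')$.
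\end{proof}

\begin{proof}[\sc Proof of Proposition \ref{one} over $\QQ(t)$]
The kernel of reduction at infinity is defined by $\lambda(Q)>r$. If $n\ge c/\delta$ and $nP$ is quasi-integral, then $nP$ lies in this subgroup by \eqref{start}. Let $k$ be the order of $P$ modulo the subgroup. Then $k\mid n$, and $\lambda(kP)=\lambda(nP)$ by \eqref{formal} at infinity. Now \eqref{start} forces $k>n/2$, so $n=k$.
\end{proof}

This proves Theorem~\ref{main} over $\QQ(t)$. The next example is not needed for the proof. It shows that the exceptional index $\ell$ can occur.

\begin{example}
Let $\ell$ be an odd prime and consider
$$E:y^2=x^3+tx+(w^2-u^3-tu)\quad\text{with}\quad P'=(u,w).$$
Let $F\in\QQ[u,w,t]$ be the quotient $\psi_{\ell^2}/\psi_\ell$ of division polynomials, evaluated at $P'$. The surface $F=0$ is finite over the plane of Weierstrass coefficients. Off the discriminant curve it parametrizes equations with a point of exact order $\ell^2$. It is therefore irreducible, because the modular curve $Y_1(\ell^2)$ is. So $F$ is a constant times a power of an irreducible polynomial. It involves $t$, since it is weighted homogeneous and $F(0,0,t)\ne0$, the point $(0,0)$ having order $2$.

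Hilbert's irreducibility theorem now gives $u,w\in\QQ$, with $w\ne0$, for which $F$ is a non-constant prime power in $\QQ[t]$, up to a unit. The curve is minimal, as $\deg\Delta_E=3$. The point $P'$ is non-singular modulo every prime, so $B_{kP'}$ is $\psi_k(P')$ up to a unit \cite[Th\'eor\`eme A]{ayad}. It is non-torsion, because $\ell^2P'$ is a non-zero point in a kernel of reduction. For $P=\ell P'$, the term $B_\ell/B_1$ is therefore a prime power.
\end{example}

Thus the separate bound on the \emph{index} over $\QQ(t)$ in \cite[Theorem 1.5]{eims} has to exclude $n=\ell$ when $\sigma=[\ell]$. That bound is not reproved here.

\section{The Rational Case}\label{rat}

\subsection{Periods}

Let $K=\QQ$ and $\kappa=\kappa(E)$. Let $\wp$ be the Weierstrass function with $\wp'^2=4f(\wp)$, so that $(\wp,\wp'/2)$ parametrizes \eqref{short}. Let $\Lambda$ be its lattice, and write $\Lambda\cap\RR=\omega\ZZ$ with $\omega>0$. Put $d(w)=\min\{1,\operatorname{dist}(w,\Lambda)\}$.

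\begin{lemma}\label{periods}
Non-zero periods have modulus at least $e^{-O(\kappa)}$, and $\omega\le e^{O(\kappa)}$. For $w\notin\Lambda$,
$$\tfrac12\log\max\{1,|\wp(w)|\}=-\log d(w)+O(\kappa).$$
\end{lemma}

\begin{proof}
Put $M=\max\{|a|,|b|\}\ge1$ and $r=1/(2\sqrt M)$. The coefficients of $w^2\wp(w)=1+\sum_{k\ge2}\gamma_kw^{2k}$ are given by
$$\gamma_2=-\frac a5,\qquad\gamma_3=-\frac b7,\qquad\gamma_k=\frac{3}{(2k+1)(k-3)}\sum_{i=2}^{k-2}\gamma_i\gamma_{k-i}\quad(k\ge4).$$
By induction $|\gamma_k|\le M^k$, so $|w^2\wp(w)-1|\le\frac1{12}$ for $|w|\le r$. Hence this disc contains no non-zero period, and the formula holds when $d(w)\le r$. By Rouch\'e's theorem applied to $w^2\wp(w)-xw^2$, every value $x$ with $|x|>5M$ is taken by $\wp$ in the disc. So $d(w)>r$ implies $|\wp(w)|\le5M$, and both sides of the formula are $O(\kappa)$.

The roots of $f$ have modulus at most $2M$, and its discriminant is a non-zero integer. So the roots are at least $(4M)^{-2}$ apart. If $e_1$ is the largest real root, then $f(x)\gg M^{-4}(x-e_1)$ for $x\ge e_1$, and $f(x)\gg x^3$ for $x\ge4M$. Thus $\omega=\int_{e_1}^\infty f(x)^{-1/2}\,dx\ll M^3$.
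\end{proof}

\begin{proof}[\sc Proof of Lemma \ref{isog}(b) over $\QQ$]
Multiplication by $\hat\alpha$ maps $\Lambda$ into the lattice of $E'$, and $|\hat\alpha|\le m$ by \eqref{alpha}. So the points of $\Lambda$ are at least $\mu=e^{-O(\kappa(E'))}/m$ apart. Summing over the non-zero periods $\xi$ gives $|a|=15\,|\sum\xi^{-4}|\ll\mu^{-4}$ and $|b|=35\,|\sum\xi^{-6}|\ll\mu^{-6}$.
\end{proof}

\subsection{A zero estimate}

In this subsection and the next, $P$ is a non-torsion rational point on the identity component of $E(\RR)$. Write
$$P=(\wp(z),\wp'(z)/2),\qquad z=\theta\omega,\quad0<\theta<1.$$
Let $\beta=p/q$, where $p$ and $q$ are coprime integers with $0<p<q$.

\begin{lemma}\label{zero}
Let $\Phi\in\CC[x_1,x_2]$ be non-zero, of total degree $D<q$. Let $m_s$ be the order of $\Phi(\wp(z+w),\wp(sz+\beta w))$ at $w=0$. Then, for every $S\ge1$,
$$m_1+\dots+m_S\le D(S+2D+1).$$
\end{lemma}

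\begin{proof}
Orders and degrees add in products, so assume that $\Phi$ is irreducible. As $P$ is non-torsion, the $S$ arcs $w\mapsto(\wp(z+w),\wp(sz+\beta w))$ start at distinct points, and both coordinates have non-zero derivative at $w=0$. If $\Phi$ involves only one variable, it is linear and each $m_s\le1$. Otherwise, write $\Phi_1,\Phi_2$ for its partial derivatives and put
$$\Psi=f(x_1)\Phi_1^2-\beta^2f(x_2)\Phi_2^2,\qquad\deg\Psi\le2D+1.$$
Along the $s$th arc, $4\Psi$ is the product of the two functions
$$\wp'(z+w)\Phi_1\pm\beta\wp'(sz+\beta w)\Phi_2.$$
One of them is $d\Phi/dw$, so $\Psi$ has order at least $m_s-1$ there.

Suppose that $\Phi\nmid\Psi$. Then the $m_s$ are finite, and restriction to the arcs maps $\CC[x_1,x_2]/(\Phi,\Psi)$ onto $\prod_{m_s>0}\CC[[w]]/(w^{m_s-1})$. B\'ezout's theorem gives $\sum(m_s-1)\le D(2D+1)$, which suffices.

Suppose instead that $\Phi\mid\Psi$. Near a general point, write the curve $\Phi=0$ as $(\wp(u),\wp(g(u)))$ with $g$ holomorphic. Differentiating $\Phi=0$ and comparing with $\Psi=0$ gives $g'^2=\beta^2$. Since $\wp$ is even, there is a constant $u_0$ with $\Phi(\wp(u),\wp(\beta u+u_0))=0$, first locally and then for all $u$. Replacing $u$ by $u+k\omega$ shows that $\Phi(\wp(u),x_2)$ has the roots
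$$x_2=\wp(\beta u+u_0+k\beta\omega),\qquad0\le k<q.$$
The numbers $k\beta\omega$ are distinct modulo $\Lambda$. So for general $u$ these are $q$ distinct roots of a non-zero polynomial, contrary to $D<q$.
\end{proof}

\subsection{The determinant}

\begin{proposition}\label{measure}
There is an absolute constant $c_1$ such that
$$|\theta-p/q|\ge e^{-q}\qquad\text{whenever}\quad\log q\ge c_1(\kappa+\h(P)).$$
\end{proposition}

\begin{proof}
Put $S=1000$. By \eqref{height} and Lemma~\ref{periods}, there is an integer $H$ with $\log H\ll\kappa+\h(P)$ such that
\begin{itemize}
\item the coordinates of $P,2P,\dots,SP$ have a common denominator at most $H$, and $d(sz)\ge3/H$ for $1\le s\le S$;
\item distinct periods are at least $1/H$ apart, $\omega\le H$ and $\theta\ge1/H$;
\item $|\wp(w)|\le Hd(w)^{-2}$ for all $w\notin\Lambda$.
\end{itemize}
We may take $H$ larger than any given absolute constant. Choose $c_1$ so that $q\ge H^{500}$, and set
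$$L=\lfloor q^{1/5}\rfloor\ge H^{100},\qquad N=L^2,\qquad T=\lceil N/100\rceil.$$
Consider the matrix with entries
$$\frac{d^k}{dw^k}\Big(\wp(z+w)^i\,\wp(sz+Xw)^j\Big)\Big|_{w=0}.$$
Its rows are indexed by $(s,k)$ with $1\le s\le S$ and $0\le k<T$. Its $N$ columns are indexed by $(i,j)$ with $0\le i,j<L$.

At $X=\beta$ the columns are linearly independent. Indeed, a relation would give a polynomial $\Phi$ of degree less than $2L<q$ with every $m_s\ge T$. Lemma~\ref{zero} would then give $10L^2\le ST\le2L(S+4L)$, which is false. So there are $N$ rows $(s_\nu,k_\nu)$ whose determinant $\Delta(X)$ satisfies $\Delta(\beta)\ne0$.

\smallskip
\emph{Step 1: $\Delta(\beta)$ is not very small.} Differentiation acts on $(x,y)=(\wp,\wp'/2)$ by $x'=2y$ and $y'=3x^2+a$. So each entry is an integer polynomial in $X$ and the coordinates of $P$ and $sP$. Its degree is at most $T$ in $X$, and at most $2L+T\le2T$ in the coordinates. At $X=\beta$, the entries therefore have a common denominator at most $(qH^2)^T\le L^{6T}$. Hence
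\begin{equation}\label{lower}
|\Delta(\beta)|\ge L^{-6TN}\ge L^{-0.07N^2}.
\end{equation}

\smallskip
\emph{Step 2: $\Delta'$ is not very large.} For $|X|\le2$ and $|w|\le1/H$, both $|\wp(z+w)|$ and $|\wp(sz+Xw)|$ are at most $H^3$. Cauchy's inequality bounds each entry by $T!\,H^{T+6L}$. Since $T!\le L^{2T}$, this gives $|\Delta(X)|\le L^{3TN}$. Cauchy's inequality in $X$ then gives
\begin{equation}\label{slope}
|\Delta'(X)|\le L^{3TN}\le L^{0.04N^2}\qquad(|X|\le1).
\end{equation}

\smallskip
\emph{Step 3: $\Delta(\theta)$ is very small.} By periodicity, the entries at $X=\theta$ are the derivatives $F_{ij}^{(k)}(s\omega)$ of the functions
$$F_{ij}(w)=\wp(z+w)^i\,\wp(\theta w)^j,$$
which do not depend on $s$. Their poles lie in $Z=(\Lambda-z)\cup\theta^{-1}\Lambda$, and each $s\omega$ is at distance at least $3/H$ from $Z$. Applying Cauchy's formula to each row gives
\begin{equation}\label{cauchy}
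|\Delta(\theta)|\le(T!\,H^T)^N\max|\det(F_{ij}(w_\nu))|,
\end{equation}
where $w_\nu$ runs over the circle $|w-s_\nu\omega|=1/H$. Note that $|w_\nu|\le H^2$.

To clear the poles, put $R=L^{1/3}$ and
$$\Pi(w)=\prod_{\zeta\in Z,\ |\zeta|\le R+1}(w-\zeta)^2.$$
The number $J$ of points $\zeta$ is $O(R^2H^2)$, so $J\le L^{3/4}$. For $|w|\le R$, let $\varepsilon=\min\{1,\operatorname{dist}(w,Z)\}$. Then $|\Pi(w)|\le(2R+1)^{2J}\varepsilon^2$, while $|\wp(z+w)|$ and $|\wp(\theta w)|$ are at most $H^3\varepsilon^{-2}$. So the three functions $\Pi(w)$, $\Pi(w)\wp(z+w)$ and $\Pi(w)\wp(\theta w)$ are holomorphic on $|w|\le R$ and bounded there by $e^L$. Consequently $G_{ij}=\Pi^{2L}F_{ij}$ is holomorphic on that disc and bounded by $e^{2N}$. Also $|\Pi(w_\nu)|\ge H^{-2J}\ge e^{-L}$.

The function $\tau\mapsto\det(G_{ij}(\tau w_\nu))$ is holomorphic and bounded by $N!\,e^{2N^2}$ on $|\tau|\le L^{0.31}$, since $L^{0.31}\le R/H^2$. Expand its columns in Taylor series. A term which uses the same power of $w$ in two columns vanishes, so the function has order at least $0+1+\dots+(N-1)$ at $\tau=0$. Apply Schwarz's lemma at $\tau=1$, and divide row $\nu$ by $\Pi(w_\nu)^{2L}$. This gives
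$$|\det(F_{ij}(w_\nu))|\le N!\,e^{4N^2}L^{-0.31N(N-1)/2}\le L^{-0.15N^2}.$$
The first factor in \eqref{cauchy} is at most $L^{3TN}\le L^{0.04N^2}$, so
\begin{equation}\label{upper}
|\Delta(\theta)|\le L^{-0.11N^2}.
\end{equation}

\smallskip
By \eqref{lower} and \eqref{upper}, $|\Delta(\beta)-\Delta(\theta)|\ge\frac12L^{-0.07N^2}$. Now \eqref{slope} yields
$$|\theta-\beta|\ge L^{-N^2}\ge e^{-L^5}\ge e^{-q},$$
as required.
\end{proof}

\subsection{The gap principle}

\begin{proof}[\sc Proof of Proposition \ref{one} over $\QQ$]
Let $nP$ be quasi-integral, with $n\ge c/\delta$ and $c$ large. By \eqref{start}, $|x(nP)|$ exceeds the modulus of every root of $f$, so $nP$ lies on the identity component of $E(\RR)$. If $P$ does not, then all such $n$ are even, and we may replace $P$ by $2P$ at the cost of doubling $c$. So assume that $P$ is as above, and put $h=\h(P)$.

A non-real period $\xi$ is at distance $|\xi-\bar\xi|/2\ge e^{-O(\kappa)}$ from $\RR$. Writing $\|\cdot\|$ for the distance to the nearest integer, Lemma~\ref{periods} therefore gives
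$$\lambda(kP)=-\log\|k\theta\|+O(\kappa)\qquad(k\ge1).$$
Since $\kappa\le nh/c$, it follows from \eqref{start} that
$$\|n\theta\|\le e^{-n^2h/4},\qquad\|k\theta\|>\|n\theta\|\quad(1\le k\le n/2).$$
Let $p$ be the integer nearest to $n\theta$. Then $\gcd(p,n)=1$, for otherwise $k=n/\gcd(p,n)$ would violate the second inequality. In particular $0<p<n$. As $nh\ge c>4$, the first inequality gives $|\theta-p/n|<e^{-n}$. Hence, by Proposition~\ref{measure},
$$\log n<c_1(\kappa+h)\le2c_1h/\delta.$$

Suppose there were two such indices $n<n'$. The reduced fractions $p/n$ and $p'/n'$ would be distinct, so
$$e^{-4c_1h/\delta}\le\frac1{nn'}\le\left|\frac pn-\frac{p'}{n'}\right|\le2e^{-n^2h/4}\le2e^{-c^2h/(4\delta)}.$$
Since $h/\delta\ge1$, this is impossible for large $c$. The proposition follows, and the proof of Theorem~\ref{main} is complete.
\end{proof}

\end{document}
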